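\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Nearly Tight Bounds for Online Weighted Augmentation\\ to Higher Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online weighted tree augmentation, a spanning tree on $n$ vertices and a set of priced links are known in advance, and links must be bought so that each arriving pair of vertices becomes $2$-edge-connected. Naor, Umboh and Williamson showed that the competitive ratio of this problem is $\Theta(\log n)$. Recent work extends their bound to raising the connectivity of a $\lambda$-edge-connected graph by one. We allow the connectivity to be raised by any amount. For a $\lambda$-edge-connected graph and arbitrary requirements of at most $k$, we give a randomized $O((k/\lambda)^2\log n\log\log n)$-competitive algorithm. This is within a factor $O(\log\log n)$ of optimal whenever $k=O(\lambda)$, and in particular for every fixed $k$. For unit costs we give a deterministic $O(k^2\log n)$-competitive algorithm, which is optimal for every fixed $k$. As a consequence of the first result, the best ratio for online survivable network design drops from $O(k\log^3 n)$ to $O(k^2\log^2 n\log\log n)$ for small $k$. The main tool is an online rounding algorithm for weighted points and axis-parallel rectangles.
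\end{abstract}

\section{Introduction}

In the \emph{online weighted augmentation problem} we are given a $\lambda$-edge-connected multigraph $G=(V,E)$ on $n$ vertices, with $\lambda\ge1$. We are also given a set of \emph{links} $L\subseteq\binom V2$ with costs $c(\ell)\ge 0$, and an integer $k>\lambda$. Requests $(s,t,r)$ with $r\le k$ arrive one at a time. After each request, the set $F\subseteq L$ of links bought so far must be such that $G\cup F$ has $r$ edge-disjoint $s$--$t$ paths. Purchases are permanent, and the aim is to minimize $c(F)$.

When $G$ is a tree and $k=2$, this is online weighted tree augmentation (WTAP). Gupta, Krishnaswamy and Ravi~\cite{GKR12} proved that randomized algorithms for WTAP have ratio $\Omega(\log n)$, even with unit costs. Naor, Umboh and Williamson~\cite{NUW19} matched this with a deterministic $O(\log n)$-competitive algorithm.

Several recent papers treat the case $k=\lambda+1$ for general $\lambda$. Garg and Subramanian~\cite{GS26} obtained $O(\log n)$ for unit costs, and Garg, Hommelsheim and Lindermayr~\cite{GHL26} obtained $O(\log n)$ for arbitrary costs. Hathcock, Subramanian, Umboh and Zlatin~\cite{HSUZ26} studied the more general model in which single minimum cuts are requested. They obtained $O(\log n)$ for unit costs and $O(\log n\log\log n)$ for arbitrary costs. All of these results rely on the tree or cactus structure of the minimum cuts of $G$. That structure does not describe the cuts that matter when $k\ge\lambda+2$. Already for a tree and $k=3$, the best bound we are aware of is $O(\log^2 n)$, a case of the $O(k\log^2 n)$ bound that follows from the method of~\cite{GKR12}.

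Higher requirements are what is needed for \emph{online survivable network design} (SNDP), where nothing is given for free and all edges must be bought. The algorithm of~\cite{GKR12} has ratio $\tilde O(k\log^3 n)$. With the spanning trees of Hajiaghayi~\cite{Haj26} this becomes $O(k\log^3 n)$, which is the best bound known for exact requirements; see~\cite{HS26}. Naor, Umboh and Williamson removed one logarithmic factor for $k=2$. They asked whether the general bound can be improved, possibly to $O(k\log n)$ or $O(\log n)$.

\subsection{Our Results}

Our augmentation algorithms also accept \emph{cut requests} $(S,r)$ with $r\le k$, which ask that at least $r$ edges of $G\cup F$ leave the vertex set $S$. Randomized bounds are against an oblivious adversary. All our algorithms run in polynomial time and always satisfy the requests.

\begin{theorem}\label{thm:main}
Online weighted augmentation, with pair requests and cut requests, has a randomized algorithm with competitive ratio $O\big((k/\lambda)^2\log n\log\log n\big)$.
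\end{theorem}

For a tree, the ratio is $O(k^2\log n\log\log n)$, which for every fixed $k$ is within $O(\log\log n)$ of the lower bound of~\cite{GKR12}. For $k=O(\lambda)$ the ratio does not depend on $k$. Thus the weighted bound of~\cite{HSUZ26} for requirement $\lambda+1$ continues to hold for requirements up to, say, $2\lambda$. Combining Theorem~\ref{thm:main} with the backbone idea of~\cite{GKR12} gives the following.

\begin{corollary}\label{cor:sndp}
Online SNDP on simple graphs with requirements at most $k$ has a randomized algorithm with competitive ratio $O(k^2\log^2 n\log\log n)$.
\end{corollary}

This improves on $O(k\log^3 n)$ for all $3\le k=o(\log n/\log\log n)$. The corollary uses the recent preprint~\cite{Haj26}. If one uses the trees of Abraham and Neiman~\cite{AN19} instead, both the old and the new bound grow by a factor $\log\log n$.

For unit costs we need neither randomness nor the factor $\log\log n$.

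\begin{theorem}\label{thm:unit}
Online augmentation with unit costs, with pair requests and cut requests, has a deterministic algorithm with competitive ratio $O(k^2\log n)$.
\end{theorem}

So with unit costs the ratio is $\Theta(\log n)$ for every fixed $k$. For cut requests we also show that deterministic algorithms have ratio $\Omega(k\log(n/k))$ (Proposition~\ref{prop:lb}).

Finally, our rounding method has a geometric consequence. Khan et al.~\cite{KLRSW23} asked whether online hitting set for rectangles admits a ratio of $o(\log^2 m)$. It does, even with weights.

\begin{theorem}\label{thm:rect}
Online hitting set for $m$ weighted points in the plane and arriving axis-parallel rectangles has a randomized algorithm with competitive ratio $O(\log m\log\log m)$.
\end{theorem}

\paragraph*{What is not proved}
The ideal result would be a ratio of $O(\log n)$ for online SNDP with arbitrary requirements, and we do not reach it. Corollary~\ref{cor:sndp} still pays a logarithmic factor for a tree embedding, and for $k\ge\log n$ the bound $O(k\log^3 n)$ is better. Theorem~\ref{thm:main} has an extra factor $\log\log n$, so for pair requests with $k=\lambda+1$ the algorithms of~\cite{NUW19,GHL26} remain better. The lower bound of Pach and Tardos~\cite{PT13} on $\varepsilon$-nets shows that rounding for rectangles cannot lose only a constant. Removing this factor therefore needs more of the structure of cuts than we use.

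\subsection{Our Techniques}

\paragraph*{Weighted augmentation}
An $O(\log n)$-competitive fractional solution is easy to maintain. Rounding it with a union bound over all small cuts loses a further logarithmic factor, and this is the loss we avoid. There are two ingredients.

\begin{enumerate}
\item \textbf{Small cuts are unions of few rectangles.} List the vertices in preorder of a spanning tree, and draw each link as the point given by its two ends. If a cut contains $j$ tree edges, the links crossing it form at most $j(j+1)$ rectangles. This observation is familiar from connectivity oracles~\cite{DP10}, and~\cite{HSUZ26} uses its analogue for a cycle. By tree packing, as in Karger's minimum cut algorithm~\cite{Kar00}, there are $O(\log n)$ trees such that every relevant cut has $j=O(k/\lambda)$ in one of them.

\item \textbf{Rounding for rectangles.} We buy points so that every rectangle contains at least as many bought points as its fractional weight, up to a small additive error. We sample at a rate proportional to $\log\log n$ and repair the rectangles that are missed. A repair uses one of the cheapest points of the rectangle. A point is therefore used only if many points that are \emph{at least as expensive} were all missed, and a shallow cutting for each cost threshold shows that this is rare. The number of trees enters only through its logarithm, so using many trees is essentially free.
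\end{enumerate}

The closest earlier result to the second ingredient is the $O(\log\log n)$ online rounding of~\cite{HSUZ26} for hitting three-sided rectangles. As they do, we represent growing weights by copies of points that appear over time. We need, in addition, four-sided rectangles, several drawings at once, and many points per rectangle. Anchoring rectangles in a dyadic structure and oversampling by a $\log\log$ factor is an idea of Aronov, Ezra and Sharir~\cite{AES10} for offline, unweighted $\varepsilon$-nets.

\paragraph*{Unit costs}
Here no fractional solution is needed. We keep the preorder partitioned into intervals. Given a violated cut, we either buy a link between two intervals that the cut leaves whole, or we halve $O(k)$ intervals, one of which contains an end of an optimal link. The bought links form a sparse graph on the intervals, by the sampling argument that Bodwin and Patel~\cite{BP19} used for fault-tolerant spanners.

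\subsection{Other Related Work}

If the requirements may be relaxed, online SNDP has polylogarithmic ratios that do not depend on $k$. Dehghani et al.~\cite{DEHLS18} lose a factor of about $2$ in connectivity, and Hajiaghayi and Seddighin~\cite{HS26} lose a factor $1+\varepsilon$. Long, Mahabadi and Tarnawski~\cite{LMT26} study online augmentation of vertex connectivity. Online geometric hitting set was studied by Even and Smorodinsky~\cite{ES14}, whose algorithm for intervals is also based on halving. Offline weighted geometric covering is usually handled by quasi-uniform sampling~\cite{Var10,CGKS12}. An online version was proposed in~\cite{BGK26}; according to~\cite{HSUZ26} that paper has been retracted, and we do not use it.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} sets up the fractional solution and the trees. Section~\ref{sec:reduction} states the rounding guarantee we need and derives Theorems~\ref{thm:main} and~\ref{thm:rect} from it. Section~\ref{sec:rounding} proves that guarantee. Section~\ref{sec:sndp} treats SNDP, and Section~\ref{sec:unit} treats unit costs.

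\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation}
For a graph or edge set $H$ and $\emptyset\ne S\subsetneq V$, let $\delta_H(S)$ be the set of edges of $H$ with exactly one end in $S$. For a vector $x$ we write $x(X)=\sum_{\ell\in X}x(\ell)$ and $c(x)=\sum_\ell c(\ell)x(\ell)$. A cut request $(S,r)$ \emph{demands} the constraint
\begin{equation}\label{eq:cut}
|\delta_F(S)|\ \ge\ r-|\delta_G(S)|.
\end{equation}
By Menger's theorem, a pair request $(s,t,r)$ demands~\eqref{eq:cut} for all $S$ that separate $s$ from $t$. A violated constraint, integral or fractional, can be found by a minimum cut computation.

\paragraph*{Simplifying assumptions}
We assume that $n\ge16$ and that $F=L$ satisfies all requests. Throughout, $F^*$ is an optimal solution for the whole request sequence.

\paragraph*{The fractional solution}
The next lemma is standard~\cite{AAABN09,BN09}. We include the proof because the upper bounds $x\le 1$ are important here.

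\begin{lemma}\label{lem:frac}
Let $P$ be a set of $m$ elements with nonnegative costs. Constraints $x(X)\ge d$, with $X\subseteq P$ and $d$ an integer, arrive online. Let $F^*\subseteq P$ satisfy $|F^*\cap X|\ge d$ for all of them. A deterministic algorithm maintains a nondecreasing $x\in[0,1]^P$ that satisfies the constraints and has $c(x)\le 2\log_2(2m+2)\,c(F^*)$. It makes at most $m\log_2(2m+2)$ update steps, each of which needs one violated constraint.
\end{lemma}

\begin{proof}
Maintain a vector $y$ and let $x=\min\{y,1\}$. Initially $y=1$ on elements of cost zero and $y=0$ elsewhere. Suppose $x(X)<d$. Let $U=\{p\in X: x(p)<1\}$ and $d'=d-|X\setminus U|$. Then $y(U)<d'$, so $1\le d'\le|F^*\cap U|$. Let $\gamma>0$ be the least cost in $U$. For each $p\in U$, multiply $y(p)+1/m$ by $1+\gamma/c(p)$. This raises $c(y)$ by at most
\[
\gamma\,(y(U)+1)\le 2\gamma d'\le2\gamma\,|F^*\cap U|.
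\]
Fix $p$ of positive cost. The quantity $y(p)+1/m$ starts at $1/m$ and never exceeds $2(1+1/m)$. Each step with $p\in U$ multiplies it by at least $2^{\gamma/c(p)}$. So the values $\gamma$ of these steps sum to at most $c(p)\log_2(2m+2)$. Summing over $p\in F^*$ bounds the cost. Each step doubles $y(p)+1/m$ for some $p$, which bounds the number of steps.
\end{proof}

\paragraph*{Trees and runs}
Fix a spanning tree $T$, root it, and list $V$ in preorder. A \emph{run} of $S$ is a maximal interval of this list that lies entirely inside $S$ or entirely outside $S$.

\begin{lemma}\label{lem:runs}
If $|\delta_T(S)|=j$, then $S$ has at most $2j+1$ runs.
\end{lemma}

\begin{proof}
The depth-first walk around $T$ traverses each edge twice, so it enters or leaves $S$ exactly $2j$ times. The preorder list is a subsequence of the walk.
\end{proof}

\begin{lemma}\label{lem:trees}
In randomized polynomial time one can find spanning trees $T_1,\dots,T_\tau$ of $G$, with $\tau=O(\log n)$, such that with probability $1-O(n^{-2})$ every $S$ satisfies $\min_i|\delta_{T_i}(S)|\le 6|\delta_G(S)|/\lambda$.
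\end{lemma}

\begin{proof}
Karger's sampling theorem~\cite{Kar99} says that for an absolute constant $C$ the following holds. If $G'$ keeps each edge of $G$ independently with probability $p=\min\{1,C\ln n/\lambda\}$, then with probability $1-O(n^{-2})$ every $S$ satisfies
\[
\tfrac12 p|\delta_G(S)|\le|\delta_{G'}(S)|\le\tfrac32p|\delta_G(S)|.
\]
Let $\tau=\lceil p\lambda/2\rceil$. In this event $G'$ is $\tau$-edge-connected, and doubling its edges gives a $2\tau$-edge-connected graph. By the theorem of Nash-Williams and Tutte~\cite{NW61,Tut61}, that graph has $\tau$ edge-disjoint spanning trees, and they can be found in polynomial time. They satisfy $\sum_i|\delta_{T_i}(S)|\le3p|\delta_G(S)|$, and dividing by $\tau\ge p\lambda/2$ gives the claim. If $G'$ is not $\tau$-edge-connected, we output arbitrary spanning trees of $G$.
\end{proof}

\section{From Cuts to Rectangles}\label{sec:reduction}

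We now state the geometric guarantee that suffices for augmentation.

\begin{definition}[Drawings and Domination]
A \emph{drawing} of an $m$-element set $P$ is a pair of bijections $\varphi_1,\varphi_2:P\to\{1,\dots,m\}$. A \emph{rectangle} of the drawing is a set $\{p:\varphi_1(p)\in I,\ \varphi_2(p)\in J\}$, where $I$ and $J$ are intervals. Given a collection of drawings, a set $F\subseteq P$ \emph{$K$-dominates} $x\in[0,1]^P$ if
\[
|F\cap R|>x(R)-1/K
\]
for every rectangle $R$ of every drawing in the collection.
\end{definition}

\begin{lemma}[Rounding]\label{lem:round}
Suppose we are given $m\ge 16$ elements with nonnegative costs, $\tau$ drawings of them, and an integer $K\ge2$. A nondecreasing sequence of vectors in $[0,1]^P$, fixed in advance, is revealed online. A randomized algorithm maintains a growing set $F$ that always $K$-dominates the current vector. If $x$ is the last vector, then
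\[
\E[c(F)]=O\big(K\log(\tau\log m)\big)\,c(x).
\]
The time per vector is polynomial in $m$, $\tau$ and $K$.
\end{lemma}

We prove Lemma~\ref{lem:round} in Section~\ref{sec:rounding}. Smaller sets can be padded with elements of weight zero.

A spanning tree $T$ defines a drawing of $L$ as follows. Write each link as $(u,v)$ with $u$ before $v$ in preorder. Let $\varphi_1$ rank the links by $u$ and let $\varphi_2$ rank them by $v$, with ties broken arbitrarily.

\begin{lemma}\label{lem:cutrect}
If $|\delta_T(S)|=j$, then $\delta_L(S)$ is a disjoint union of at most $j(j+1)$ rectangles of the drawing defined by $T$.
\end{lemma}

\begin{proof}
The runs of $S$ alternate between the two sides, and there are at most $2j+1$ of them. So at most $j(j+1)$ pairs of runs lie on opposite sides. For such a pair, with $I$ before $I'$, the links $(u,v)$ with $u\in I$ and $v\in I'$ form a rectangle. These rectangles partition $\delta_L(S)$.
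\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the trees of Lemma~\ref{lem:trees} and their drawings. Put $j_0=\lfloor6k/\lambda\rfloor$ and $K=j_0(j_0+1)$. When a request arrives, use Lemma~\ref{lem:frac} to raise $x$ until
\[
x(\delta_L(S))\ge r-|\delta_G(S)|
\]
for all the cuts it demands. Then pass $x$ to the algorithm of Lemma~\ref{lem:round} and buy the links it selects. The vectors $x$ depend only on the requests, so the lemma applies. The expected cost of these links is $O(K\log\log n)\,c(x)$.

Suppose the conclusion of Lemma~\ref{lem:trees} holds, and consider a demanded constraint $(S,r)$. If $|\delta_G(S)|\ge r$, it is satisfied. Otherwise $|\delta_G(S)|<k$, so some tree has at most $j_0$ edges in the cut. By Lemma~\ref{lem:cutrect}, $\delta_L(S)$ is a disjoint union of at most $K$ rectangles. Summing the domination inequality over them gives
\[
|\delta_F(S)|>x(\delta_L(S))-1\ge r-|\delta_G(S)|-1.
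\]
Both ends of this chain are integers, so~\eqref{eq:cut} holds.

If a request is nevertheless left unsatisfied, we also buy every link with $x(\ell)\ge1/(2|L|)$. The other links have total weight less than $1/2$, so by integrality this satisfies every demanded constraint. Over the whole sequence these purchases cost at most $2|L|\,c(x)$, and they occur with probability $O(n^{-2})$. Their expected cost is thus $O(c(x))$.

Since $c(x)=O(\log n)\,c(F^*)$ and $K=O((k/\lambda)^2)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Rank the points by each coordinate, breaking ties arbitrarily. The points inside any axis-parallel rectangle form a rectangle $R$ of this drawing. Use Lemma~\ref{lem:frac} with the constraints $x(R)\ge1$, and Lemma~\ref{lem:round} with $\tau=1$ and $K=2$. Every requested $R$ then has $|F\cap R|>1/2$.
\end{proof}

\section{An Online Rounding Algorithm for Rectangles}\label{sec:rounding}

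This section proves Lemma~\ref{lem:round}. We call the elements of $P$ \emph{points}. By padding with points of weight zero and cost one, we assume that $m$ is a power of two. We also give weight $1$ from the start to every point of cost zero. This leaves $c(x)$ unchanged and only makes domination harder.

\subsection{Frames and Atoms}

An interval is \emph{dyadic} if it has the form $\{a2^i+1,\dots,(a+1)2^i\}\subseteq\{1,\dots,m\}$. A \emph{frame} consists of a drawing, a box that is a product of two dyadic intervals, and one of the four corners of that box. A rectangle is \emph{anchored} in the frame if it is given by a product $I\times J$ that lies in the box and contains that corner. Each point lies in the boxes of
\[
D=4\tau(1+\log_2m)^2
\]
frames.

\begin{lemma}\label{lem:anchor}
Every rectangle is a disjoint union of at most four anchored rectangles.
\end{lemma}

\begin{proof}
An interval with one element is dyadic. Split any longer interval at the middle of the smallest dyadic interval containing it. The two parts are a suffix and a prefix of dyadic intervals. Do this in both coordinates.
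\end{proof}

A point is \emph{heavy} if its current weight is at least $1/2$, and \emph{light} otherwise. We represent the weight of a light point $p$ by $\lfloor2mKx(p)\rfloor$ \emph{atoms}, which are created one at a time as $x(p)$ grows. An atom has the position and the cost of its point, and to buy an atom means to buy its point. An atom is \emph{live} as long as its point is light. The atoms and their order of creation depend only on the sequence of vectors, not on the coins of the algorithm.

Let $q=m/4$. An anchored rectangle is \emph{exposed} if it contains at least $q$ live atoms and no bought light point.

\subsection{Algorithm}

Set
\[
\beta'=4\ln(\tau m^6),\qquad \beta=8\ln(D\beta')=O(\log(\tau\log m)).
\]
When a new vector arrives, the algorithm does the following.

\begin{enumerate}
\item Buy every heavy point.
\item Create the new atoms of the light points. Mark each new atom \emph{primary} with probability $\min\{1,\beta/q\}$. Independently, mark it \emph{reserve} with probability $\min\{1,\beta'/q\}$. Buy every primary atom.
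\item While there is an exposed rectangle $R$, \emph{repair} it:
\begin{enumerate}
\item Let $Q$ be the $q$ oldest live atoms in $R$. Let $Q^-$ be the $q/4$ cheapest atoms of $Q$, with ties broken by age, and let $Q^+=Q\setminus Q^-$.
\item Choose a reserve atom $a\in Q^-$, or any atom $a\in Q^-$ if there is no reserve atom. Buy $a$.
\item Choose $b\in Q^+$ uniformly at random, and buy it with probability $c(a)/c(b)$.
\end{enumerate}
\end{enumerate}

Step 3(c) is there because weights keep growing. A rectangle may be exposed because of points that will later become heavy. Such points will be bought anyway, and step 3(c) lets us charge the repair to them.

At the start of a repair, no atom of $Q$ belongs to a bought point. So each repair buys a new point, and there are at most $m$ repairs in total. There are at most $\tau m^4$ rectangles to examine, so the running time is polynomial.

\subsection{Analysis of Algorithm}

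We first check domination and then bound the cost.

\begin{lemma}\label{lem:dom}
When step 3 ends, $F$ $K$-dominates the current vector $x$.
\end{lemma}

\begin{proof}
Suppose $x(R)\ge|F\cap R|+1/K$ for some rectangle $R$. Let $h$ be the number of bought light points in $R$. Every heavy point is bought and has weight at most $1$, and every light point has weight less than $1/2$. So the unbought points of $R$, which are all light, have total weight at least
\[
h/2+1/K\ \ge\ (h+1)/K .
\]
First coordinates are distinct. Deleting the columns of the $h$ bought light points therefore divides the other points of $R$ among at most $h+1$ rectangles. One of these has light points of total weight at least $1/K$, and no bought light point. It contains at least $2m-m=4q$ live atoms. By Lemma~\ref{lem:anchor}, it contains an exposed rectangle, so step 3 has not ended.
\end{proof}

From now on $x$ is the last vector. Let $H$ be the set of points that are heavy at the end. Let $A$ be the set of all atoms ever created, and let $A^\circ\subseteq A$ be the atoms whose points are not in $H$. None of these sets is random, and
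\begin{equation}\label{eq:AH}
c(H)\le2c(x),\qquad c(A)\le2mK\,c(x)=8qK\,c(x).
\end{equation}

A \emph{trace} of a frame is the set of atoms of $A^\circ$ that lie in a given rectangle anchored in the frame and were created no later than a given atom.

\begin{definition}[Unlucky Atoms]
An atom $a\in A^\circ$ is \emph{unlucky} if it lies in a trace that has at most $q$ atoms, has no primary atom, and has at least $q/4$ atoms of cost at least $c(a)$.
\end{definition}

To count unlucky atoms we use shallow cuttings for three-dimensional dominance ranges~\cite{Afs08,AT18}. An \emph{octant} is a set of the form $(-\infty,z_1]\times(-\infty,z_2]\times(-\infty,z_3]$.

\begin{theorem}[Shallow Cuttings~\cite{Afs08,AT18}]\label{thm:cutting}
There is an absolute constant $C_0$ with the following property. Let $q\ge1$ be an integer, and let $X\subset\mathbb R^3$ be a finite set with $|X|\ge q/4$ whose points have distinct values in each coordinate. Then there are at most $C_0|X|/q$ subsets of $X$, called \emph{cells}, each of size at most $C_0q$, such that whenever an octant contains at most $q$ points of $X$, all of these points lie in one cell.
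\end{theorem}

(The theorem is usually stated for $|X|\ge q$. For smaller $X$, take $X$ as the only cell.)

\begin{lemma}\label{lem:unlucky}
The expected total cost of the unlucky atoms is $O(De^{-\beta/8})\,c(A)$.
\end{lemma}

\begin{proof}
Fix a frame and a threshold $z=2^i$ with $i\in\mathbb Z$. Let $X_z$ be the set of atoms of $A^\circ$ that lie in the box of the frame and cost at least $z$. Map each of them to $\mathbb R^3$, using its horizontal distance from the corner, its vertical distance from the corner, and its index in the order of creation. Perturb slightly to break ties. The intersection of $X_z$ with a trace of the frame is then its intersection with an octant.

Suppose that $z\le c(a)<2z$ and that $a$ is unlucky because of a trace of this frame. Then $a$ lies in an octant that contains between $q/4$ and $q$ atoms of $X_z$, none of them primary. In particular $|X_z|\ge q/4$. Fix the cells given by Theorem~\ref{thm:cutting} for $X_z$; they are not random. Call a cell \emph{bad} if some octant contains at least $q/4$ atoms of the cell and none of those atoms is primary. Then $a$ lies in a bad cell.

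We bound the probability that a given cell is bad. In each coordinate, sort the atoms of the cell and place a grid value at every $\lceil q/24\rceil$-th atom, with one more grid value at $-\infty$. This defines at most $(24C_0+1)^3$ grid octants. Rounding the apex of an octant down to the grid removes at most $q/24$ atoms of the cell per coordinate. So if the cell is bad, some grid octant contains at least $q/8$ of its atoms, none of them primary. For a fixed grid octant this has probability at most $e^{-\beta/8}$. Hence the cell is bad with probability $O(e^{-\beta/8})$.

The sizes of the cells sum to at most $C_0^2|X_z|$. So the atoms with cost in $[z,2z)$ that are unlucky because of this frame have expected total cost $O(e^{-\beta/8})\,z|X_z|$. Summing over the thresholds, $\sum_i2^i|X_{2^i}|$ is at most twice the cost of the atoms in the box. Each atom lies in the boxes of $D$ frames, and the lemma follows.
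\end{proof}

\begin{lemma}\label{lem:repair}
The expected total cost of the repairs is $O(K)\,c(x)$.
\end{lemma}

\begin{proof}
Given everything that precedes it, step 3(c) has expected cost at most $c(a)$. So it suffices to bound the expected sum of $c(a)$ over all repairs. The atoms $a$ of different repairs belong to different points. Assign each repair to the first of the following cases that applies.

\emph{Case 1: $Q^-$ has no reserve atom.}
The set $Q^-$ is determined by the drawing, the rectangle, and the current set of heavy points. Indeed, while the heavy set is unchanged, new atoms do not alter which $q$ live atoms are oldest. The heavy set takes at most $m+1$ values, none of them random. So $Q^-$ comes from a fixed family of at most $\tau\binom{m+1}{2}^2(m+1)\le\tau m^5$ sets. Each of these has no reserve atom with probability at most $e^{-\beta'/4}=1/(\tau m^6)$. Thus with probability at least $1-1/m$ this case never occurs. Its total is always at most $c(A)$, so by~\eqref{eq:AH} its expected total is at most $2K\,c(x)$.

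\emph{Case 2: the point of $a$ is in $H$.}
The total is at most $c(H)\le2c(x)$.

\emph{Case 3: at least half of the atoms of $Q^+$ belong to points of $H$.}
Whether a repair is in this case is determined before its step 3(c). Given everything before that step, the expected cost of the point of $H$ that it selects for purchase (zero if there is none) is
\[
\sum_{b\in Q^+\setminus A^\circ}\frac1{|Q^+|}\cdot\frac{c(a)}{c(b)}\cdot c(b)\ \ge\ \frac{c(a)}2 .
\]
A selected point was unbought when the repair began, so no point is selected in two repairs. Summing over the repairs and taking expectations, the expected total of this case is at most $2c(H)\le4c(x)$.

\emph{Case 4: none of the above.}
Now $a$ is a reserve atom in $A^\circ$. Atoms of $A^\circ$ are live from their creation on, so $Q\cap A^\circ$ is a trace. It contains $a$ and has at most $q$ atoms. It has no primary atom, since $R$ is exposed. It contains more than $3q/8$ atoms of $Q^+$, and each of them costs at least $c(a)$. So $a$ is unlucky.

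Being unlucky depends only on the primary marks, which are independent of the reserve marks. By Lemma~\ref{lem:unlucky}, the choice of $\beta$, and~\eqref{eq:AH}, the expected total of this case is at most
\[
\frac{\beta'}{q}\cdot O(De^{-\beta/8})\,c(A)=O\!\left(\frac{c(A)}q\right)=O(K)\,c(x).\qedhere
\]
\end{proof}

Step 1 costs at most $2c(x)$. Step 2 has expected cost at most $(\beta/q)\,c(A)\le8\beta K\,c(x)$. Together with Lemmas~\ref{lem:dom} and~\ref{lem:repair}, this proves Lemma~\ref{lem:round}.

\section{Online Survivable Network Design}\label{sec:sndp}

In online SNDP we are given a simple graph $(V,E)$ with edge costs, and we must buy edges so that each request $(s,t,r)$ has $r$ edge-disjoint paths among the bought edges. We may assume that the graph is connected and that $k\ge2$. The reduction below is the backbone technique of~\cite{GKR12}.

For a spanning tree $T$, let $P_T(u,v)$ be the tree path between $u$ and $v$, and write $P_T(e)=P_T(u,v)$ for $e=uv$. A random spanning tree has \emph{stretch} $\sigma$ if $\E[c(P_T(e))]\le\sigma\,c(e)$ for every edge $e$. Such a tree can be sampled in polynomial time with $\sigma=O(\log n)$ by~\cite{Haj26}, and with $\sigma=O(\log n\log\log n)$ by~\cite{AN19} (see also~\cite{HS26}).

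\begin{proof}[Proof of Corollary~\ref{cor:sndp}]
Sample $T$. Run the algorithm of Theorem~\ref{thm:main} on the graph $G=T$, with $\lambda=1$, links $E\setminus T$, and costs $c'(e)=c(e)+c(P_T(e))$. For each request $(s,t,r)$, buy $P_T(s,t)$. Whenever the algorithm adds a link $e$ to its set $F$, buy $e$ and $P_T(e)$.

The graph $T\cup F$ has $r$ edge-disjoint simple $s$--$t$ paths. An unbought tree edge lies on no $P_T(e)$ with $e\in F$, so it is a bridge of $T\cup F$. It is not on $P_T(s,t)$, so $s$ and $t$ are on the same side of it. No simple $s$--$t$ path uses such a bridge. Hence the $r$ paths consist of bought edges.

Let $F^*$ be an optimal SNDP solution. Each edge of $P_T(s,t)$ defines a cut that separates $s$ from $t$, so it lies on $P_T(e)$ for some $e\in F^*$. Thus all the request paths together have expected cost at most $\sigma\,c(F^*)$. The set $F^*\setminus T$ is feasible for the augmentation instance, and $\E[c'(F^*\setminus T)]\le(1+\sigma)c(F^*)$. Applying Theorem~\ref{thm:main} for each fixed $T$ gives a ratio of $O(\sigma k^2\log n\log\log n)$.
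\end{proof}

\section{Unit Costs}\label{sec:unit}

\subsection{A Deterministic Algorithm}

Fix a spanning tree $T$ of $G$ and list $V$ in preorder. We maintain a partition of the list into intervals, called \emph{blocks}, starting with a single block. A set $S$ \emph{splits} a block if the block meets both $S$ and its complement. Two blocks are \emph{joined} if a bought link has one end in each. To \emph{halve} a block is to replace it by two intervals whose sizes differ by at most one.

While the current request demands a violated constraint $(S,r)$, the algorithm does the following.
\begin{enumerate}
\item If some link of $\delta_L(S)$ has its ends in two blocks that are not split by $S$ and are not joined, buy one such link.
\item Otherwise, halve every block of size at least two that is split by $S$ or contains an end of a link of $\delta_F(S)$.
\end{enumerate}
A violated cut has $|\delta_T(S)|+|\delta_F(S)|\le k-1$. By Lemma~\ref{lem:runs}, $S$ splits at most $2|\delta_T(S)|$ parts of any partition into intervals. So step 2 halves at most $2k$ blocks.

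\begin{lemma}\label{lem:blocks}
Step 2 is executed at most $2|F^*|\lceil\log_2n\rceil$ times. The final number $N$ of blocks is therefore at most $1+4k|F^*|\lceil\log_2n\rceil$.
\end{lemma}

\begin{proof}
Consider an execution of step 2. Since $F^*$ satisfies the constraint and $F$ does not, there is a link $\ell\in\delta_{F^*}(S)\setminus F$. We claim that a block containing an end of $\ell$ is halved. This is clear if one of the two blocks is split. Otherwise, since step 1 did not apply, they are joined by a bought link $\ell'$. This link crosses $S$. As $\ell'\ne\ell$ and links are distinct pairs of vertices, one of the two blocks has size at least two, and it is halved.

The links of $F^*$ have at most $2|F^*|$ ends, and the block of each vertex is halved at most $\lceil\log_2n\rceil$ times.
\end{proof}

\begin{lemma}\label{lem:sparse}
The algorithm buys at most $8kN$ links.
\end{lemma}

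\begin{proof}
View the bought links as edges between the final blocks. The resulting graph has no loops. It has no parallel edges, because step 1 only connects blocks that are not yet joined.

Let $\ell$ be a link bought for the cut $S$, and let $B$ and $B'$ be the final blocks containing its ends. They lie on opposite sides of $S$, and neither is split. Define a set $Y_\ell$ of final blocks as follows. Include every final block split by $S$. For each earlier link that crosses $S$, include one of its two blocks other than $B$ and $B'$; there is one because no edge is parallel to $\ell$. Then $|Y_\ell|\le2k$ and $B,B'\notin Y_\ell$. Once $Y_\ell$ is deleted, every remaining block lies on one side of $S$, and no remaining earlier link crosses $S$. So the earlier links do not connect $B$ to $B'$ without using a block of $Y_\ell$.

Keep each final block independently with probability $p=1/(4k)$. Call $\ell$ \emph{good} if $B$ and $B'$ are kept and no block of $Y_\ell$ is kept. This has probability at least $p^2(1-2kp)=p^2/2$. The good links form a forest on the kept blocks, since the last-bought link of a cycle would contradict the previous paragraph. Taking expectations gives $|F|\,p^2/2\le pN$.
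\end{proof}

The two lemmas show that the algorithm makes polynomially many steps. If $F^*=\emptyset$, it buys nothing. Otherwise $|F|=O(k^2\log n)\,|F^*|$. This proves Theorem~\ref{thm:unit}.

\subsection{A Lower Bound for Cut Requests}

\begin{proposition}\label{prop:lb}
For every $k\ge2$ and infinitely many $n$, there is a tree on $n$ vertices with unit-cost links on which every deterministic algorithm for cut requests has competitive ratio at least $(k-1)\log_2(n/k)$.
\end{proposition}

\begin{proof}
Attach $k-1$ complete binary trees of height $d\ge1$ below a common root, and put a link from every leaf to that root. Then $n\le k2^{d+1}$.

The adversary keeps one \emph{active} subtree in each binary tree, initially the whole binary tree. Before each request, it repeats the following move as long as some active subtree contains an end of a bought link. If that subtree is a leaf, it is discarded. Otherwise, a child subtree containing an end of a bought link is discarded, and the other child subtree becomes active. If $j\ge1$ active subtrees remain, the adversary requests their union with $r=j+1\le k$. This forces the algorithm to buy a link from an active subtree.

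The process ends after $(k-1)(d+1)$ moves, and each move discards a different bought link. The requested sets form a decreasing chain, so the link at any leaf of the last one serves all the requests.
\end{proof}

\end{document}
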